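# Monodromy and the Vanishing Index Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vanishing index theorem expresses each Morse module of the vanishing cycles of a constructible complex as a direct sum of Morse modules of the complex. Both sides carry monodromy, and the isomorphism does not respect it. We find the relation which does hold between the eigenvalues on the two sides, in every degree and along every stratum. Modulo roots of unity, it is a linear equation whose coefficients are a doubly stochastic matrix and a graph Laplacian. Conversely, every solution occurs once its entries are repeated sufficiently often. As applications, we obtain inequalities of Newton polygons and a microlocal monodromy theorem for complexes which need not be quasi-unipotent.

## §0. Introduction

Let $\mathcal U$ be a connected open subset of $\mathbb C^{n+1}$, and let $f:\mathcal U\to\mathbb C$ be analytic and not identically zero. Let $k$ be an algebraically closed field, and let $\mathbf F$ be a bounded constructible complex of $k$-vector spaces on $\mathcal U$. Complexes on singular subspaces are included, by extension by zero. Fix a Whitney stratification $\mathcal S$ of $\mathcal U$, with connected strata, such that $\mathbf F$ is constructible and $V(f)$ is a union of strata. We write $\Phi_f:=\phi_f[-1]$, and $T_f$ for the monodromy.

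In Theorem 3.1 of [M1], Massey calculates the Betti numbers of the normal data of $\Phi_f\mathbf F$ from those of $\mathbf F$. Theorem 3.4 of [M2] gives the result as an isomorphism of Morse modules, over more general rings. For each stratum $W\subseteq V(f)$ and each degree $i$,
$$\mathcal M^i_W(\Phi_f\mathbf F)\ \cong\ \bigoplus_{S\in\mathcal S}\mathcal M^i_S(\mathbf F)^{\,n_{S,W}},\tag{0.1}$$
where the integers $n_{S,W}$ come from blowing up $\operatorname{im}df$ in the conormal varieties. See [M3] and [FKT] for later developments. These formulas do not involve the monodromy.

The left side of (0.1) has two commuting automorphisms: $T_f$, and the monodromy $B_W$ which every Morse module possesses. Let $(\lambda_j,\beta_j)$, $1\le j\le r$, be their joint eigenvalues. The right side has the automorphisms $B_S$, with eigenvalues $b_1,\dots,b_r$. How are these lists related?

They are certainly not equal. Take $f=z^m$ on $\mathbb C$, and let $\mathbf F$ be the extension by zero of a rank one local system on $\mathbb C^*$ with monodromy $a$. The $\lambda_j$ are the $m$-th roots of $a$, whereas $b=(a,-1,\dots,-1)$. In fact, the data on the right of (0.1) do not determine the $\lambda_j$ (Remark 5.4).

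Let $\Gamma$ be the quotient of $k^*$ by its roots of unity. We write this $\mathbb Q$-vector space additively, and denote the quotient map by $\operatorname{Log}$. Our main theorem (3.1) says that $\prod\lambda_j\beta_j=\prod b_j$, and that
$$\operatorname{Log}\beta+(I+\mathcal L)\operatorname{Log}\lambda\ =\ P\operatorname{Log}b\qquad\text{in }\Gamma^r.\tag{$*$}$$
Here $P$ is doubly stochastic, $\mathcal L$ is a graph Laplacian, and their zeros are compatible in the sense of 1.3. There is no hypothesis on $\mathbf F$ or on the critical locus. Theorem 4.2 is the converse: every solution of $(*)$ occurs, up to roots of unity and repetition, already in $\mathbb C^3$.

In the last section, we show that at an isolated critical point the numbers $\log|\lambda_j|$ are majorized by the numbers $\log|b_j|$, for every absolute value on $k$. We also determine all functions $c$ for which $\sum c(\lambda_j)\le\sum c(b_j)$ at every such point. They are insensitive to roots of unity, which justifies the passage to $\Gamma$. For quasi-unipotent complexes, therefore, Theorem 3.1 adds only the determinant to (0.1). We do not treat Jordan blocks.

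The proof starts from Lê's Cerf diagram and carrousel [L1], with sheaf coefficients as in [M4]. It splits a local system into eigenspaces of a central monodromy and takes determinants, in the spirit of Kashiwara's work on quasi-unipotent sheaves ([K], [L2]). That work, and its extension by Nori and Patel [NP], constrain which eigenvalues can occur; our concern is their distribution, with the multiplicities of (0.1). The determinant identity by itself is of Picard–Lefschetz type; compare the epsilon cycles of [T]. The new step is to organize the eigenvalues into an electrical network, whose harmonic measure is $P$ and whose response matrix gives $\mathcal L$.

## §1. Morse Modules and Their Monodromy

We keep the notation of the introduction. Monodromies are parallel transports along positively oriented loops, and eigenvalues are listed with multiplicity.

We use freely that $\Phi_f$ and $\psi_f[-1]$ commute with perverse cohomology and with proper direct images [KS]. We also use the Sebastiani–Thom isomorphism [M5]: the stalks of the vanishing cycles of an external product, along a sum of functions, are the tensor products of those of the factors, compatibly with monodromy.

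Put $\Lambda:=\bigcup_S T^*_S\mathcal U$. A *critical point* of a function $g$ is a point at which $dg\in\Lambda$. By [P] and [BMM] (see also [M1], 4.8), $\mathcal S$ satisfies Thom's $a_f$ condition along $V(f)$. Thus $\Phi_f\mathbf F$ is $\mathcal S$-constructible, and we have:

**(1.0)** If $(y_\nu,\xi_\nu)\in\Lambda$, $a_\nu\in\mathbb C$, $y_\nu\to y\in W\subseteq V(f)$, and $\xi_\nu-a_\nu d_{y_\nu}f\to\xi$, then $(y,\xi)\in T^*_W\mathcal U$.

**Definition 1.1.** A critical point $x\in S$ of $g$ is *Morse* if $g|_S$ has non-degenerate Hessian at $x$ and $d_xg\notin\overline{T^*_{S'}\mathcal U}$ for $S'\ne S$. For such a point, set
$$\mathcal M^i_S(\mathbf F):=H^i(\Phi_{g-g(x)}\mathbf F)_x,\qquad B_S:=T_{g-g(x)}.$$

These data vary locally trivially over the connected family of choices of $(x,g)$, so their isomorphism class is well-defined. The space $\mathcal M^i_S(\mathbf F)$ is the hypercohomology, in degree $i-\dim S$, of the normal slice modulo the complex link [GM]. If $\mathbf F$ is perverse and $S$ is open in its support, then $B_S=(-1)^{\dim S}$, by the Picard–Lefschetz formula.

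**Definition 1.2.** Let $C_S$ be the cycle of the normal cone of $\overline{T^*_S\mathcal U}\cap\operatorname{im}df$ in $\overline{T^*_S\mathcal U}$. By deformation to the normal cone ([F], Chapter 5),
$$C_S=\lim_{s\to0}\ s^{-1}\big(\overline{T^*_S\mathcal U}-df\big).$$
This cycle has pure dimension $n+1$. By (1.0), its part over $V(f)$ has the form $\sum_W n_{S,W}\big[\overline{T^*_W\mathcal U}\big]$, and this defines $n_{S,W}$.

The projectivized normal cone is the exceptional divisor. Hence the $n_{S,W}$ are the coefficients in Theorem 3.1 of [M1].

**Definition 1.3.** We consider rational $r\times r$ matrices. Such a matrix is *doubly stochastic* if its entries are non-negative and all row and column sums are $1$. It is a *Laplacian* if it is symmetric, its off-diagonal entries are non-positive, and its row sums are $0$.

A pair $(P,\mathcal L)$, consisting of a doubly stochastic matrix and a Laplacian, is *admissible* if, whenever $\mathcal L_{jj'}\neq0$, rows $j$ and $j'$ of the $r\times 2r$ matrix $(\mathcal L\,|\,P)$ have their zeros in the same places.

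For an admissible pair, the condition "$j=j'$ or $\mathcal L_{jj'}\ne0$" is an equivalence relation. We call its classes *blocks*. Admissibility is preserved if we multiply $\mathcal L$ by a positive rational number, or multiply $P$ on the right by a doubly stochastic matrix.

**Lemma 1.4.** *If $\mathcal L$ is a Laplacian, then $(I+\mathcal L)^{-1}$ is doubly stochastic.*

*Proof.* The matrix $I+\mathcal L$ is symmetric, positive definite, and fixes $\mathbf 1:=(1,\dots,1)^t$. Suppose that $(I+\mathcal L)x\ge0$, and let $x_j$ be a smallest entry of $x$. Then $(\mathcal Lx)_j\le0$, and so $x_j\ge0$. ∎

## §2. Clusters of Critical Values

We first study a family of complexes on a disc whose singular points come together.

**Proposition 2.1.** *Let $h_1,\dots,h_p$, $p\geq 1$, be distinct analytic germs in $\sigma$ which vanish at $0$. Let $\mathbf E$ be a bounded complex on $\{0<|\sigma|<\delta,\ |t|<\eta\}$, whose cohomology sheaves are locally constant of finite rank on each graph $t=h_i(\sigma)$ and on the complement of the graphs. Write $\mathbf E_\sigma$ for its restriction to the disc over $\sigma$.*

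*Suppose that each $\Phi_{t-h_i(\sigma)}\mathbf E_\sigma$ is concentrated in degree $0$. Let $b_1,\dots,b_r$ be the monodromy eigenvalues of these $p$ spaces, taken together.*

*Then $(\Phi_t\psi_\sigma\mathbf E)_0$ is an $r$-dimensional space in degree $0$. The joint eigenvalues $(\mu_j,a_j)$ of $(T_\sigma,T_t)$ on it satisfy*
$$\prod a_j=\prod b_j,\qquad \operatorname{Log}a+\mathcal L\operatorname{Log}\mu=P\operatorname{Log}b$$
*for some admissible pair $(P,\mathcal L)$. If only one graph carries non-zero vanishing cycles, then the lists $a$ and $b$ agree up to order.*

*Proof.* **Step 1: clusters.** For $q\ge0$, a *$q$-cluster* is a congruence class of the $h_i$ modulo $\sigma^{q+1}$. There is one $0$-cluster. Fix $q_0\ge1$ so that the $q_0$-clusters are singletons. For a $q$-cluster $C$, let $h_C$ be the common Taylor polynomial of degree at most $q$, and put
$$\mathbb D_C(\sigma):=\{t:\ |t-h_C(\sigma)|\le|\sigma|^{q+1/2}\}.$$
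We work over a sufficiently small circle $|\sigma|=\epsilon$. The points $h_i(\sigma)$ with $h_i\in C$ then lie in the interior of $\mathbb D_C(\sigma)$, and the others lie outside it.

Let $t\in\partial\mathbb D_C(\sigma)$. A system of disjoint paths from $t$ to these points identifies $\mathbb H^*(\mathbb D_C(\sigma),\{t\};\mathbf E_\sigma)$ with the direct sum of their vanishing cycles. In particular, it is concentrated in degree $0$. These spaces form a local system $V_C$ on the torus with coordinates $\arg\sigma$ and $\arg(t-h_C(\sigma))$. Let $M_C$ and $A_C$ be the monodromies in these two directions.

For the $0$-cluster, $(V_C,M_C,A_C)$ is $\big((\Phi_t\psi_\sigma\mathbf E)_0,T_\sigma,T_t\big)$. For a singleton $\{h_i\}$, $A_C$ is the monodromy of $\Phi_{t-h_i(\sigma)}\mathbf E_\sigma$. This proves the assertion about degree and dimension. The last assertion also follows, since $\mathbf E_\sigma$ is locally constant near a point with no vanishing cycles.

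**Step 2: two conservation laws.** Let $C$ be a $q$-cluster, $q<q_0$, and let $C_1,\dots,C_e$ be the $(q+1)$-clusters in it. For $\theta\in k^*$, let a superscript $\theta$ denote the generalized $\theta$-eigenspace of $MA^{q+1}$, both on $V_C$ and on the $V_{C_i}$. We claim that
$$\dim V_C^\theta=\sum_i\dim V_{C_i}^\theta,\qquad \det\big(A_C|V_C^\theta\big)=\prod_i\det\big(A_{C_i}|V_{C_i}^\theta\big).\tag{2.1}$$

Write $t=h_C(\sigma)+\sigma^{q+1}z$. In the coordinate $z$, the discs do not depend on $\sigma$. Indeed, $\mathbb D_C$ is $\{|z|\le\epsilon^{-1/2}\}$, and the $\mathbb D_{C_i}$ are disjoint discs of radius $\epsilon^{1/2}$ with constant centers. Let $\Omega$ be $\mathbb D_C$ with the interiors of the $\mathbb D_{C_i}$ removed.

The cohomology sheaves $\mathcal E^l$ of $\mathbf E$ are local systems on $S^1\times\Omega$. On each boundary torus, the loop $S^1\times\{z\}$ is the one which acts by $MA^{q+1}$. This loop is central in $\pi_1(S^1\times\Omega)$. Its generalized eigenspaces therefore form local systems $\mathcal E^{l,\theta}$ on $\Omega$.

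Consider the long exact sequence of the pair $(\mathbb D_C,\{t\})$. Moving $t$ acts trivially on $\mathbb H^*(\mathbb D_C;\mathbf E_\sigma)$, so
$$\det\big(A_C|V_C^\theta\big)=\prod_l\det\big(\partial\mathbb D_C\,|\,\mathcal E^{l,\theta}\big)^{(-1)^{l+1}}.$$
The same holds for each $C_i$. The determinant of a local system is a character of $H_1(\Omega)$, and $\partial\mathbb D_C=\sum_i\partial\mathbb D_{C_i}$ in that group. This proves the second identity.

For the first, put $\chi:=\sum_l(-1)^l\operatorname{rk}\mathcal E^{l,\theta}$. Let $\chi^\theta(\mathbb D)$ be the Euler characteristic of the $\theta$-part of $\mathbb H^*(\mathbb D;\mathbf E_\sigma)$. The same exact sequence gives $\dim V_C^\theta=\chi^\theta(\mathbb D_C)-\chi$, and likewise for each $C_i$. Additivity of compactly supported cohomology gives
$$\chi^\theta(\mathbb D_C)=\sum_i\chi^\theta(\mathbb D_{C_i})+(1-e)\chi.$$
This proves (2.1). Multiplying over $\theta$ and descending through the clusters, we obtain $\prod a_j=\prod b_j$.

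**Step 3: the network.** We construct a finite graph, in which multiple edges are allowed. Each vertex has a *level* in $\mathbb Z$ and a *potential* in $\Gamma$. The vertices are:

- *sources* $o_1,\dots,o_r$, where $o_j$ has level $0$ and potential $\operatorname{Log}\mu_j$;
- *inner vertices* $(C,\theta)$, where $C$ is a $q$-cluster with $q<q_0$ and $\theta$ is an eigenvalue of $M_CA_C^{q+1}$. This vertex has level $q+1$ and potential $\operatorname{Log}\theta$.

Let $C$ be a $q$-cluster. If $q>0$, let $\hat C$ be the $(q-1)$-cluster containing it. Each joint eigenvalue $(\mu,a)$ of $(M_C,A_C)$ contributes the following.

- If $q=0$, an edge from the corresponding source to $(C,\mu a)$.
- If $0<q<q_0$, an edge from $(\hat C,\mu a^q)$ to $(C,\mu a^{q+1})$.
- If $q=q_0$, a mark at $(\hat C,\mu a^q)$, which we call an *outlet* of value $a$.

The vertices $(\hat C,\mu a^q)$ exist by (2.1). Along an edge, the level increases by $1$ and the potential by $\operatorname{Log}a$. The outlets have the values $b_1,\dots,b_r$. Let $y_l$ be the vertex carrying the $l$-th outlet.

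For a function $\varphi$ on the vertices, put $\Delta\varphi(y):=\sum(\varphi(y)-\varphi(y'))$, summed over the edges $yy'$ at $y$. By (2.1):

- If $\varphi$ is the potential, then $\Delta\varphi(o_j)=-\operatorname{Log}a_j$, and $\Delta\varphi(y)=\sum_{y_l=y}\operatorname{Log}b_l$ at each inner vertex.
- If $\varphi$ is the level, then $\Delta\varphi(o_j)=-1$, and $\Delta\varphi(y)=\#\{l:y_l=y\}$ at each inner vertex.

Every vertex is joined to a source, by descending through the levels. By the maximum principle, there is a unique rational-valued function $\omega_j$ with $\omega_j(o_{j'})=\delta_{jj'}$ and $\Delta\omega_j=0$ at the inner vertices. Moreover, $\omega_j\ge0$ and $\sum_j\omega_j=1$. Define
$$P_{jl}:=\omega_j(y_l),\qquad \mathcal L_{jj'}:=\Delta\omega_j(o_{j'}).$$
The columns of $P$ and of $\mathcal L$ have sums $1$ and $0$, respectively.

We now apply Green's identity $\sum_y\omega_j\,\Delta\varphi=\sum_y\varphi\,\Delta\omega_j$ three times. With $\varphi=\omega_{j'}$, it shows that $\mathcal L$ is symmetric. With $\varphi$ the level, it shows that the rows of $P$ have sum $1$. With $\varphi$ the potential, it gives
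$$-\operatorname{Log}a_j+\sum_lP_{jl}\operatorname{Log}b_l=\sum_{j'}\mathcal L_{jj'}\operatorname{Log}\mu_{j'},$$
which is the required equation.

It remains to check admissibility. Each source has valence one, so the inner vertices of a connected component span a connected subgraph. Hence $\omega_j$ is positive at all inner vertices of the component of $o_j$, and zero at the other inner vertices. For $j'\ne j$, the entry $\mathcal L_{jj'}$ is minus the value of $\omega_j$ at the neighbor of $o_{j'}$. It is thus negative if $o_j$ and $o_{j'}$ lie in the same component, and zero otherwise. Similarly, $P_{jl}>0$ exactly when $y_l$ lies in the component of $o_j$. So $(P,\mathcal L)$ is admissible. ∎

For the rest of this section, $\mathbf F$ is perverse and $x\in V(f)$. We let $g$ be an analytic function with $g(x)=0$, which has no critical points on $V(f)\setminus\{x\}$ near $x$. We wish to apply 2.1 to the critical values of $f+sg$. The next lemma is a form of the Cerf diagram (cf. [M4]).

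**Lemma 2.2.** *Let $\mathbb B$ be a small closed ball centered at $x$. Put $\mathbf G:=R(f,g)_*(\mathbf F_{\mathbb B})$, a complex on the $(u,v)$-plane.*

a) *For small $s\ne0$, the critical points of $f+sg$ in $\mathbb B$ are finite in number, and they tend to $x$ as $s\to0$.*

b) *$\mathbf G$ is complex constructible near the origin.*

c) *$(\Phi_v\Phi_u\mathbf G)_0\cong(\Phi_g\Phi_f\mathbf F)_x$. For small $s\ne0$, the vanishing cycles of $\mathbf G$ along $u+sv$, at a point $z$ near the origin, are the direct sum of those of $\mathbf F$ along $f+sg$ at the critical points over $z$. These isomorphisms respect the monodromies.*

*Proof.* Let $\rho$ be the squared distance from $x$. Choose $\mathbb B$ so that:

- the critical points of $f$ in $\mathbb B$ lie on $V(f)$;
- $g$ has no critical point on $\mathbb B\cap V(f)\setminus\{x\}$;
- $\partial\mathbb B$ is transverse to all strata, and to $W\cap V(g)$ for all strata $W\subseteq V(f)$.

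a) Let $y$ be a limit of critical points of $f+sg$ as $s\to0$. Then $y$ is critical for $f$, so $f(y)=0$. Applying (1.0) to the covectors $dg+s^{-1}df$ shows that $y$ is critical for $g$. Hence $y=x$. For small $s$, the critical set is therefore a compact analytic subset of the open ball, and so is finite.

b) If $y\in\partial\mathbb B$ is close to $V(f,g)$, then
$$\alpha\,d_yf+\alpha'\,d_yg+\alpha''\,\partial_y\rho\in\Lambda\quad\Longrightarrow\quad\alpha'=\alpha''=0.\tag{2.2}$$
Otherwise we could normalize $(\alpha',\alpha'')$ and pass to a limit. By (1.0), a non-trivial combination of $dg$ and $\partial\rho$ would be conormal to a stratum at a point of $\partial\mathbb B\cap V(f,g)$. This contradicts the choice of $\mathbb B$.

Along $\partial\mathbb B$ we have $SS(\mathbf F_{\mathbb B})\subseteq\Lambda+\mathbb R\,\partial\rho$. Combine (2.2) with the estimate for proper direct images ([KS], 5.4.4). Near the origin, $SS(\mathbf G)$ lies in
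$$\{(f(y),g(y);\alpha,\alpha')\ :\ y\in\mathbb B,\ \alpha\,d_yf+\alpha'd_yg\in\Lambda\}.$$
This set is closed, $\mathbb C^*$-conic, subanalytic and isotropic ([KS], 8.3.11). An $\mathbb R$-constructible complex with microsupport in such a set is complex constructible ([KS], 8.5.5).

c) Since vanishing cycles commute with proper direct images, we need only show that $\partial\mathbb B$ contributes nothing. Let $y\in\partial\mathbb B\cap V(f,g)$. The map $(\rho,g)$ is a submersion on the stratum of $y$, and the $a_f$ condition holds. Thom's second isotopy lemma gives stratified topological product coordinates $(y',\rho,g)$ near $y$, in which $f$ and $\mathbf F$ depend only on $y'$.

It follows that $\Phi_f(\mathbf F_{\mathbb B})$ is constant in the $g$-direction, so $\Phi_g\Phi_f(\mathbf F_{\mathbb B})$ vanishes near $y$. For $s\ne0$, we may instead use the product coordinates $(y',\rho,f+sg)$. Thus $\mathbf F_{\mathbb B}$ has no vanishing cycles along $f+sg$ in the same neighborhood. Finitely many such neighborhoods cover $\partial\mathbb B\cap V(f,g)$. ∎

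**Proposition 2.3.** *Let $(\lambda_j,\beta_j)$ be the joint eigenvalues of $(T_f,T_g)$ on $(\Phi_g\Phi_f\mathbf F)_x$. For small $s\ne0$, let $b$ be the list of the monodromy eigenvalues on the vanishing cycles of $\mathbf F$ at all the critical points of $f+sg$ in $\mathbb B$.*

*Then the two lists have the same length, $\prod\lambda_j\beta_j=\prod b_j$, and $(*)$ holds for some admissible pair. If $f+sg$ has only one critical point in $\mathbb B$, then the lists $(\lambda_j\beta_j)$ and $(b_j)$ agree up to order.*

*Proof.* All the vanishing cycles in the statement are perverse sheaves supported at points, so they lie in degree $0$. By 2.2, we may calculate them from $\mathbf G$.

Choose a bidisc $\{|u|<\delta_0,\ |v|<2\eta\}$ on which $\mathbf G$ is constructible with respect to the following strata: the origin, the punctured axis $u=0$, the punctured branches of a curve $\Sigma$ which meets this axis only at the origin, and the complement. Let $\widetilde{\mathbf G}$ be the pull-back of $\mathbf G$ by $(s,w,v)\mapsto(sw,v)$. Put $t:=w+v$, and define
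$$\mathbf E:=R(s,t)_*\big(\widetilde{\mathbf G}_{\{|v|\le\eta\}}\big)\qquad\text{on }\ \{|s|<\delta,\ |t|<\eta/2\},$$
where $\delta$ is small.

**Step 1: $\mathbf E$ satisfies the hypotheses of 2.1.** Over $s\ne0$ we may use the coordinates $(s,u,v)$, and then $t=v+u/s$. Where $|v|=\eta$, the coordinate $u=s(t-v)$ is small and non-zero, so $\mathbf G$ is locally constant there. As $(s,t)$ is a submersion on this boundary, the boundary contributes no singularities to $\mathbf E$.

For fixed $s$, the critical points of $t$ are the origin and the points of $\Sigma$ at which $du+s\,dv$ is conormal. A branch $(u(\tau),v(\tau))$ contains such points for small $s$ only if $\operatorname{ord}u>\operatorname{ord}v$. At these points,
$$s=-u'/v',\qquad t=v-uv'/u',$$
and both expressions are analytic in $\tau$ and vanish at $0$. After a substitution $s=\sigma^m$, the critical values are therefore analytic germs $h_i(\sigma)$ which vanish at $0$.

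The covector $\alpha\,dt+\gamma\,ds$ pulls back to
$$\alpha(dv+du/s)+(\gamma-\alpha u/s^2)\,ds.$$
If this is non-zero and lies in $SS(\widetilde{\mathbf G})$, then $(u,v)$ is critical and $\gamma=\alpha u/s^2$. The derivative of the critical value with respect to $s$ is $-u/s^2$, so the covector is conormal to the corresponding graph. Thus, over $s\ne0$, $SS(\mathbf E)$ lies in the union of the zero-section and the conormals of the graphs. Hence $\mathbf E$ is locally constant on the graphs and on their complement ([KS], 8.4.1).

By 2.2.c, the vanishing cycles of $\mathbf E_\sigma$ lie in degree $0$, and $b$ is the list of their eigenvalues.

**Step 2: the joint eigenvalues of $(T_s,T_t)$ on $(\Phi_t\psi_s\mathbf E)_0$ are $(\lambda_j,\lambda_j\beta_j)$.** The complex $\mathbf K:=\psi_s\widetilde{\mathbf G}$ on the $(w,v)$-plane is Verdier's specialization of $\mathbf G$ along $u=0$.

On $w=0$, the natural map from $\mathbf G|_{u=0}$ to $\mathbf K$ is an isomorphism ([V], SP5), so $T_s=1$ there. On $w\ne0$, the relation $u=sw$ shows that $\mathbf K$ is locally constant in $w$, and that it restricts to $\psi_u\mathbf G$ on each line $w=\text{constant}$. Both $T_s$ and the monodromy about $w=0$ act as $T_u$.

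By properness, $\psi_s\mathbf E=Rt_*(\mathbf K_{\{|v|\le\eta\}})$. We calculate its stalks in the Grothendieck group of vector spaces with two commuting automorphisms $(T_s,T_t)$. The fibre over $t=0$ is a disc on which $\mathbf K$ is locally constant away from the center. It gives $[\mathbf G_0]$, with trivial actions.

The fibres over a small circle in $t$ are trivialized by $(w,v)\mapsto(e^{i\vartheta}w,e^{i\vartheta}v)$. Each fibre has three pieces, the last of which has compactly supported Euler characteristic $-1$:

| piece | contribution | $(T_s,T_t)$ |
|---|---|---|
| the point $v=0$ | $[(\psi_u\mathbf G)_0]$ | $(T_u,\ T_u)$ |
| the point $w=0$ | $[\psi_v(\mathbf G\vert_{u=0})]$ | $(1,\ T_v)$ |
| the rest | $-[\psi_v\psi_u\mathbf G]$ | $(T_u,\ T_uT_v)$ |

Consequently,
$$[(\Phi_t\psi_s\mathbf E)_0]=[\mathbf G_0]-[(\psi_u\mathbf G)_0]-[\psi_v(\mathbf G|_{u=0})]+[\psi_v\psi_u\mathbf G]=[(\Phi_v\Phi_u\mathbf G)_0],$$
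where $(T_s,T_t)$ corresponds to $(T_u,T_uT_v)$. Both ends are concentrated in degree $0$, so their joint eigenvalues agree.

Finally, $T_\sigma=T_s^m$. Apply 2.1 with $\mu_j=\lambda_j^m$ and $a_j=\lambda_j\beta_j$, and absorb the factor $m$ into $\mathcal L$. ∎

## §3. The Main Theorem

We return to an arbitrary bounded constructible complex $\mathbf F$.

**Theorem 3.1.** *Let $W\subseteq V(f)$ be a stratum, and let $i\in\mathbb Z$. Let $(\lambda_j,\beta_j)$, $1\le j\le r$, be the joint eigenvalues of $(T_f,B_W)$ on $\mathcal M^i_W(\Phi_f\mathbf F)$. Let $b$ be the list which contains, for each $S\in\mathcal S$, $n_{S,W}$ copies of the eigenvalues of $B_S$ on $\mathcal M^i_S(\mathbf F)$.*

*Then $b$ has length $r$,*
$$\prod_j\lambda_j\beta_j=\prod_jb_j\qquad\text{in }k^*,$$
*and there is an admissible pair $(P,\mathcal L)$ such that*
$$\operatorname{Log}\beta+(I+\mathcal L)\operatorname{Log}\lambda=P\operatorname{Log}b.$$

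*If $W$ is open in the support of $\Phi_f\,{}^\mu\!H^i(\mathbf F)$, then $\operatorname{Log}\lambda=P_0\operatorname{Log}b$ for a doubly stochastic matrix $P_0$. In particular, this holds at an isolated critical point.*

*Proof.* Vanishing cycles commute with perverse cohomology. We may therefore replace $\mathbf F$ by ${}^\mu\!H^i(\mathbf F)$ and take $i=0$.

Choose $g$ with a Morse critical point $x\in W$ and $g(x)=0$. Fix a small $s\ne0$, and put $f_1:=f+sg$. Proposition 2.3 gives the first three assertions with $b$ replaced by the list $b'$ of monodromy eigenvalues at the critical points of $f_1$ in $\mathbb B$. These points need not be Morse, so we perturb a second time.

Let $p$ be one of them. The map $(y,\xi)\mapsto\xi-d_yf_1$ from $\Lambda$ to $\mathbb C^{n+1}$ is finite near $(p,d_pf_1)$. The images of the degenerate covectors and of the ramification locus lie in a proper analytic germ. Hence, for a generic affine linear form $\ell$ vanishing at $p$, and small $s'\ne0$, all critical points of $f_1+s'\ell$ near $p$ are Morse. The number of them on $S$ is $\big(\overline{T^*_S\mathcal U}\cdot\operatorname{im}df_1\big)_{(p,d_pf_1)}$.

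Refine $\mathcal S$ near $p$ so that $V(f_1-f_1(p))$ is a union of strata. For generic $\ell$, Proposition 2.3 applies to $f_1-f_1(p)$ and $\ell$. Any additional critical points created by the refinement carry no vanishing cycles. Since $\Phi_{f_1-f_1(p)}\mathbf F$ is supported at $p$, the monodromy $T_\ell$ on it is the identity.

Let $b''$ be the list of eigenvalues at all the resulting Morse points, for all $p$. By 2.3 and 1.4,
$$\prod b'_j=\prod b''_j,\qquad\operatorname{Log}b'=P'\operatorname{Log}b'',$$
with $P'$ doubly stochastic. Right multiplication by $P'$ preserves admissibility. So the first three assertions hold for $b''$.

It remains to identify $b''$ with $b$. Over $\mathbb B$, the manifold $\operatorname{im}dg$ can meet $C_S$ only at $(x,d_xg)$. There it is transverse to $T^*_W\mathcal U$ and misses the other conormal varieties. By Definition 1.2 and conservation of number,
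$$n_{S,W}=\Big(s^{-1}\big(\overline{T^*_S\mathcal U}-df\big)\cdot\operatorname{im}dg\Big)=\sum_p\big(\overline{T^*_S\mathcal U}\cdot\operatorname{im}df_1\big)_{(p,d_pf_1)},$$
where the intersections are counted over $\mathbb B$. Thus exactly $n_{S,W}$ of the Morse points lie on $S$, and $b''=b$ up to order.

If $W$ is open in the support, then $\beta_j=\pm1$. We take $P_0:=(I+\mathcal L)^{-1}P$. ∎

*Remark 3.2.* Suppose that $\mathbf F$ has coefficients in a principal ideal domain, and let $k_{\mathfrak p}$ be the residue field at a prime ideal $\mathfrak p$. Apply the theorem to $\mathbf F\otimes^L\overline{k_{\mathfrak p}}$. The assertion that $b$ has length $r$ then gives the two numerical formulas in Theorem 3.1 of [M1]. Both lists depend only on the closures of the strata with non-zero Morse modules. One may therefore use the normal partitionings of [M1] in place of $\mathcal S$.

## §4. The Converse

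We now reverse the proof of 2.1, and build a sheaf from a network. The first lemma uses companion matrices, as in Levelt's construction of hypergeometric groups (see [BH]).

**Lemma 4.1.** *Let $1\le l\le p$. Suppose that each of $A'\in GL_p(k)$ and $A''\in GL_{p-l}(k)$ has distinct eigenvalues, none equal to $1$. Let $\gamma_1,\dots,\gamma_l\in\Gamma$ have sum $\operatorname{Log}(\det A'/\det A'')$. Then $A'$ is conjugate to $U_1\cdots U_l\,(A''\oplus I_l)$, where $\operatorname{rk}(U_i-I)=1$ and $\operatorname{Log}\det U_i=\gamma_i$.*

*Proof.* If $l=1$, then $A'$ and $A''\oplus1$ are conjugate to their companion matrices. These are distinct and differ only in the last column, which proves this case.

If $l>1$, choose $A_1\in GL_{p-1}(k)$ with distinct eigenvalues different from $1$, and with $\operatorname{Log}(\det A'/\det A_1)=\gamma_1$. This is possible because $k$ contains infinitely many roots of unity. Now use induction. ∎

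**Theorem 4.2.** *Let $\lambda,\beta,b\in(k^*)^r$ satisfy $(*)$ for an admissible pair $(P,\mathcal L)$. Then there are a perverse sheaf $\mathbf F$ near $0\in\mathbb C^3$ and a monomial $f$ with the following property. For $W=\{0\}$ and $i=0$, the two lists of Theorem 3.1 are, up to roots of unity, the lists $(\lambda_j,\beta_j)$ and $(b_j)$, with every entry repeated the same positive number of times.*

*Proof.* We write $\lambda,\beta,b$ for the images of the lists in $\Gamma^r$, and put $a:=\lambda+\beta$. Thus $a+\mathcal L\lambda=Pb$.

**Step 1: a flow.** Let $D:=\operatorname{diag}(1,\dots,r)$. For a large integer $e$, put
$$J:=(I-e^{-1}\mathcal LD)^{-1},\qquad \mathcal L':=e^{-1}J\mathcal L,\qquad P':=JP,\qquad x:=e\lambda+Da.$$
The matrix $J$ preserves the blocks and tends to $I$ as $e\to\infty$. The geometric series for $J$ shows that $\mathcal L'$ is symmetric. By admissibility, for large $e$, $\mathcal L'$ is a Laplacian, and $P'$ is non-negative with the same zeros as $P$. The columns of $P'$ have sum $1$, because $\mathbf 1^tJ=\mathbf 1^t$. Substitution gives
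$$a+\mathcal L'x=P'b,\qquad \mathbf 1+\mathcal L'D\mathbf 1=P'\mathbf 1.\tag{4.1}$$

We picture *beams* moving in $\Gamma$ with constant velocity.

- For each $j$, a beam of mass $1$ and velocity $a_j$ runs from position $e\lambda_j$ at time $0$ to position $x_j$ at time $j$.
- For $j<j'$, a beam of mass $(j'-j)|\mathcal L'_{jj'}|$ runs from $x_j$ at time $j$ to $x_{j'}$ at time $j'$.
- At time $j$, for each $l$, a mass $P'_{jl}$ is *released* with velocity $b_l$.

The equations (4.1) say that momentum and mass are conserved at each time $j$. Let $N$ be a common denominator of the masses, and replace each mass by $N$ times as many *particles*. At least one particle is released at each time $j$. Altogether, $N$ particles are released with velocity $b_l$ for each index $l$.

**Step 2: a local system.** The roots of unity form a divisible group, so $\operatorname{Log}$ has a homomorphic section $\operatorname{Exp}$. Label the particles in the beams by distinct roots of unity $\zeta\ne1$, and let $d$ be a common multiple of their orders.

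For $0\le j\le r$, define a space $R_j$ of dimension $Nr$, with commuting operators $M$ and $A$, as the direct sum of the following lines.

- Each particle in a beam between times $j$ and $j+1$, with trajectory $\tau\mapsto y+\tau c$ and label $\zeta$, gives a line with $M=\operatorname{Exp}(d\cdot y)$ and $A=\zeta\operatorname{Exp}(c)$.
- Each particle released at a time $j'\le j$ gives a line with $M=\operatorname{Exp}(d\cdot x_{j'})$ and $A=1$.

The spaces $R_{j-1}$ and $R_j$ share the lines of the particles which are not involved at time $j$. The complementary summands $R'$ and $R''$ have equal dimension. On both, $MA^{dj}$ is the scalar $\operatorname{Exp}(d\cdot x_j)$.

Let $l_j$ be the number of particles released at time $j$. By conservation of momentum, Lemma 4.1 applies to $A|_{R'}$ and $A|_{R''}=A''\oplus I_{l_j}$, with the $\gamma_i$ equal to the velocities of these particles. Adding back the shared lines, we obtain a local system on the annulus $\{1/2\le|z|\le2\}$, punctured at $l_j$ points of the unit circle. Its outer and inner monodromies are $A|_{R_{j-1}}$ and $A|_{R_j}$, and its monodromies at the punctures are the $U_i$. The operator $MA^{dj}$ is an automorphism of this local system.

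Now work over a small punctured disc in $\sigma$, and put $z=t/\sigma^{dj}$. On the region $1/2\le|z|\le2$, use the local system just constructed, letting the $\sigma$-loop at fixed $z$ act by $MA^{dj}$. These $r$ regions separate $r+1$ further regions in $\{\sigma t\ne0\}$, each homotopy equivalent to a torus. On them, in order of decreasing $|t|$, use $R_0,\dots,R_r$, with $M$ and $A$ as the monodromies about $\sigma=0$ and $t=0$.

The pieces are isomorphic along their common boundaries, so they glue. Since $A=1$ on $R_r$, the result extends across $t=0$. We obtain a local system on $\{\sigma\ne0\}$, outside $Nr$ curves of the form $t=c\sigma^{dj}$.

Take its ordinary direct image across these curves, shift by $[1]$, and extend by zero across $\sigma=0$. Call the result $\mathbf E$. Then $\mathbf E[1]$ is perverse. At each curve, $\mathbf E_\sigma$ has a one-dimensional space of vanishing cycles, with monodromy $\det U_i$.

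By 2.1, $(\Phi_t\psi_\sigma\mathbf E)_0$ lies in degree $0$ and has dimension $Nr$. Its class is $[(\psi_\sigma\mathbf E)_0]+[R_0]$. Here $T_t=1$ on the first term, while $1$ is not an eigenvalue of $A$ on $R_0$. Since $\dim R_0=Nr$, the class equals $[R_0]$. Put $m:=de$. In $\Gamma$, the joint eigenvalues of $(T_\sigma,T_t)$ are then $(m\lambda_j,a_j)$, each $N$ times.

**Step 3: the function.** Let $\mathbf F$ be the pull-back of $\mathbf E[2]$ to $(\sigma,t,w)$-space, and let $f:=\sigma^mw$. Stratify the $(\sigma,t)$-plane by the origin, the axis $\sigma=0$ and the curves. Take the product with the stratification $\{w=0\},\{w\ne0\}$. The strata in $\{w=0\}$ have zero Morse modules for $\mathbf F$. The origin is a Morse point of $g:=\sigma+t-w$.

On each surface $t=h(\sigma)=c\sigma^{dj}$, the critical points of $f+sg$ are given by
$$\sigma^m=s,\qquad w=-\sigma\,(1+h'(\sigma))/m.$$
There are $m$ of them, all non-degenerate. The function $f+sg$ has non-zero differential on $\mathbb C^3$, on the plane $\sigma=0$, and on the $w$-axis. By the count in the proof of 3.1, the second list consists in $\Gamma$ of the $b_l$, each $mN$ times.

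The complex $\Phi_f\mathbf F$ is supported on $\sigma=0$, where it equals $\psi_f\mathbf F[-1]$. Put $\mathbf K:=\psi_{\sigma^m}\mathbf E$. On $w\ne0$, the complex $\Phi_f\mathbf F$ is locally constant in $w$, with fibre $\mathbf K[1]$ and monodromy $T_f^{-1}$ about $w=0$.

At a point with $\sigma=w=0$, the Milnor fibre is the product of an annulus in $\sigma$ and a disc in $t$. The monodromy $T_f$ is obtained by rotating $w$, and is trivial. The stalk is the cohomology of a locally constant complex on the annulus. Its class in the Grothendieck group is therefore zero, also when the monodromy in $t$ is taken into account.

Now cut the Milnor fibre of $g$ in the plane $\sigma=0$ into the point $t=0$, the point $w=0$, and the rest, as in the proof of 2.3. We find
$$[(\Phi_g\Phi_f\mathbf F)_0]=[\mathbf K_0]-[\psi_t\mathbf K]=[(\Phi_t\mathbf K)_0],\qquad T_g=T_tT_f^{-1}.$$
Passing from $\psi_\sigma$ to $\psi_{\sigma^m}$ replaces each eigenvalue of $T_\sigma$ by its $m$-th roots, counted with multiplicity. In $\Gamma$, the joint eigenvalues of $(T_f,T_g)$ are thus $(\lambda_j,a_j-\lambda_j)=(\lambda_j,\beta_j)$, each $mN$ times. ∎

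*Remark 4.3.* The Laplacian cannot be omitted from $(*)$. Let $a\in k^*$ have infinite order, and take
$$\lambda=(a,a^{-1}),\qquad\beta=(a^{-2},a^2),\qquad b=(1,1).$$
Then $(*)$ holds with all $P_{jl}=1/2$ and $\mathcal L_{12}=-1/2$, so these data occur by 4.2. Yet none of $\operatorname{Log}\lambda$, $\operatorname{Log}\beta$ and their sum is an average of $\operatorname{Log}b$.

## §5. Applications to the Eigenvalues of the Monodromy

**Corollary 5.1.** *In the notation of 3.1, let $\nu:k^*\to\mathbb R$ be a homomorphism, for instance the logarithm of an absolute value. Order the lists so that $\nu(\lambda_j)$ and $\nu(b_j)$ are non-increasing. Then*
$$\sum_{j\le l}\nu(\lambda_j\beta_j)\ \le\ \sum_{j\le l}\nu(b_j)\qquad(1\le l\le r),$$
*with equality for $l=r$. At an isolated critical point, all $\beta_j$ equal $1$.*

*Proof.* Apply $\nu$ to $(*)$ and add the first $l$ rows. The Laplacian contributes
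$$\sum_{j\le l<j'}|\mathcal L_{jj'}|\,\big(\nu(\lambda_j)-\nu(\lambda_{j'})\big)\ \ge\ 0.$$
The right side is a combination of the $\nu(b_j)$ whose coefficients lie in $[0,1]$ and have sum $l$. It is therefore at most $\sum_{j\le l}\nu(b_j)$. For $l=r$, both estimates are equalities. ∎

The next result places no restriction on the critical locus.

**Corollary 5.2.** *Let $x\in V(f)$. Let $Z\subseteq k^*$ be the set of eigenvalues of the $B_S$ on the $\mathcal M^*_S(\mathbf F)$, for those $S$ with $(x,d_xf)\in\overline{T^*_S\mathcal U}$. For every eigenvalue $\lambda$ of $T_f$ on $H^*(\Phi_f\mathbf F)_x$, there is an $N\ge1$ such that $\lambda^N$ is a product of exactly $N$ elements of $Z$, with repetitions allowed.*

*Proof.* By the perverse cohomology spectral sequence, we may assume that $\mathbf F$ is perverse. The assertion is that $\operatorname{Log}\lambda$ lies in the rational convex hull of the finite set $\operatorname{Log}Z$. If it does not, there are a homomorphism $\nu$ and a number $c$ with $\nu\le c$ on $Z$ and $\nu(\lambda)>c$.

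Work in a small ball about $x$. Let $\mathbf Q$ be the sum of the generalized eigensheaves of $T_f$ on $\Phi_f\mathbf F$ whose eigenvalues satisfy $\nu>c$. Choose a stratum $W$ which is open in $\operatorname{supp}\mathbf Q$ and has $x$ in its closure. Put $l:=\dim\mathcal M^0_W(\mathbf Q)>0$.

If $n_{S,W}>0$, then $(x,d_xf)\in\overline{T^*_S\mathcal U}$. So all the $b_j$ lie in $Z$. The first $l$ joint eigenvalues are those of $\mathcal M^0_W(\mathbf Q)$, and they have $\beta_j=\pm1$. Now 5.1 gives $lc<\sum_{j\le l}\nu(\lambda_j)\le lc$, a contradiction. ∎

For example, if the elements of $Z$ are all roots of unity, all algebraic integers, or all of absolute value at most $C$, then the same is true of $\lambda$. The first case is in the spirit of [K].

Finally, we determine the universal inequalities at isolated critical points, this time keeping track of roots of unity. A function on $\Gamma$ is *convex* if it satisfies Jensen's inequality for rational weights.

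**Theorem 5.3.** *For a function $c:k^*\to\mathbb R$, the following are equivalent:*

a) *$\sum_jc(\lambda_j)\le\sum_jc(b_j)$ for all $\mathbf F$, $f$ and $i$, at every isolated critical point;*

b) *$c$ is the composite of $\operatorname{Log}$ with a convex function on $\Gamma$.*

*Proof.* That b) implies a) follows from 3.1 and Jensen's inequality.

Assume a). Let $\mu,x_1,\dots,x_p\in k^*$ satisfy $x_1\cdots x_p=\mu^p$, and fix a root of unity $\zeta$ of order $e\ge3$. We shall construct an isolated critical point with
$$\lambda=(\mu\zeta,\mu,\dots,\mu),\qquad b=(\mu\zeta,x_1,\dots,x_p).\tag{5.1}$$
It will follow that $p\,c(\mu)\le\sum c(x_i)$. Taking all $x_i=\mu\omega$, where $\omega^p=1$, gives $c(\mu)\le c(\mu\omega)$. By symmetry, $c$ factors through $\Gamma$. The same inequality then says that it is convex.

Choose distinct points $z_0,\dots,z_p\in\mathbb C^*$. Take the rank one local system on $\mathbb C\setminus\{z_0,\dots,z_p\}$ with monodromy $\zeta$ at $z_0$ and $x_i/\mu$ at $z_i$. Extend it by zero to $\mathbb C$, pull it back by $(y,t)\mapsto t/y^e$ to $\{y\ne0\}$, and shift by $[2]$. Let $\mathbf Q$ be the intermediate extension of this perverse sheaf to $\mathbb C^2$.

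Consider the perverse sheaf $\psi_y\mathbf Q[-1]$ on the $t$-line. On $t\ne0$ it has rank one and monodromy $\zeta$, and $T_y=\zeta^{-e}=1$ there. Its stalk at $0$ is the cohomology of the sheaf on $\mathbb C$ with which we began. This has dimension $p$, and $T_y$ acts trivially on it.

Since $\zeta\ne1$, the sheaf $\psi_y\mathbf Q[-1]$ is the direct sum of the extension by zero of its restriction to $t\ne0$ and a skyscraper $k^p$. There are no non-zero maps between these summands. Hence $T_y=1$.

For an intermediate extension, $\Phi_y\mathbf Q$ is the image of $T_y-1$. So $\Phi_y\mathbf Q=0$. By [M1], 2.4, the support of $\Phi_y\mathbf Q$ contains every point of $V(y)$ at which $dy$ lies in the closed conormal variety of a stratum with non-zero Morse module. Thus the origin and the axis $y=0$ have zero Morse modules.

The complex $\psi_{y^2}\mathbf Q$ consists of two copies of $\psi_y\mathbf Q\cong\mathbf Q|_{y=0}$, interchanged by the monodromy. Hence $\Phi_{y^2}\mathbf Q\cong\psi_y\mathbf Q[-1]$, with monodromy $-1$. For small $s\ne0$, the origin is the only nearby critical point of $y^2+st$. The last assertion of 2.3 shows that its monodromy has eigenvalues
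$$(-\zeta,-1,\dots,-1).$$

The only strata which contribute to the list $b$ for $y^2+st$ are the punctured curves $t=z_iy^e$. On the closure of each, the function has a non-degenerate critical point at the origin. So each has multiplicity $1$, and the list is
$$(-\zeta,-x_1/\mu,\dots,-x_p/\mu).$$

Take the external product of $\mathbf Q$ with the shifted extension by zero of the rank one local system on $\{w\ne0\}$ with monodromy $-\mu$. Put $f:=y^2+st+w$. By the Sebastiani–Thom isomorphism, both lists are multiplied by $-\mu$. This gives (5.1). ∎

*Remark 5.4.* In the last construction, replace $\mathbf Q$ by a direct sum of $p+1$ perverse sheaves. Let the $i$-th be the shifted extension by zero of the rank one local system on the complement of the single curve $t=z_iy^e$, with the same monodromy as before. The function, the contributing strata, their multiplicities, and the pairs $(\mathcal M_S^0,B_S)$ are unchanged. But $f$ is now Morse for each summand, so $\lambda=b$. Comparing with (5.1), we see that the data on the right of (0.1) do not determine the eigenvalues of $T_f$.
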